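# Sharp Bernstein–Nikolskii constants: the limit for all exponents, the optimal rate, and the second term

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $V\subset\mathbb R^m$ be an origin-symmetric convex body. Let $D=\sum_{|\alpha|=N}b_\alpha\partial^\alpha\ne0$ have constant complex coefficients, where $N\ge0$. Let $0<p\le q\le\infty$, and put
$$\gamma=N+m/p-m/q .$$
Write $\mathcal T_{aV}$ for the trigonometric polynomials with spectrum in $aV$, and $B_V$ for the entire functions of exponential type $V$. The sharp Bernstein–Nikolskii constants are
$$
P_a=a^{-\gamma}\sup_{0\ne T\in\mathcal T_{aV}}\frac{\|DT\|_{L_q([-\pi,\pi]^m)}}{\|T\|_{L_p([-\pi,\pi]^m)}},\qquad
E=\sup_{0\ne f\in B_V\cap L_p}\frac{\|Df\|_{L_q(\mathbb R^m)}}{\|f\|_{L_p(\mathbb R^m)}} .
$$

### Previous results

Ganzburg [G] proved that $E\le\liminf_{a\to\infty}P_a$. For $q=\infty$ he proved that $P_a\to E$ and that $E$ is attained. The one-dimensional results are due to Levin and Lubinsky [LL1, LL2] for $N=0$, and to Ganzburg and Tikhonov [GT] for all $N$.

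Conjecture 1.6 of [G] asserts that $P_a\to E$ for all $0<p\le q<\infty$. It is verified in [G] in cases with $p=q$ where the constants can be computed. Gorbachev's survey [Go] records general limit theorems only for $q=\infty$.

For $m=1$, $N=0$, $q=\infty$ and integer $n$, Gorbachev and Martyanov [GM1] proved
$$
n^{1/p}E\le n^{1/p}P_n\le (n+\lceil 1/p\rceil)^{1/p}E. \tag{1}
$$
They treated derivatives in [GM2]. In the setting of (1), with $1\le p<\infty$, the extremal function is described in detail in [BORS, BOS]. The Euclidean problem with $m=1$, $N=0$, $p=2$ is studied in [GPZ].

### New results

Constants $C$ may depend on $V,D,p,q$.

**Theorem 1.** Ganzburg's conjecture is true. More precisely:

(a) If $p<q$, or if $p=q=\infty$, then $|P_a-E|\le C/a$ for $a\ge1$.

(b) If $p=q<\infty$, then $E-C(a^{-1}\log a)^{\min(1,p)}\le P_a\le E$ for $a\ge2$.

The rate in (a) is optimal for every $m$, $D$ and $p<q$. Indeed, for $V=[-1,1]^m$ the quantity $a^\gamma P_a$ is constant on $[n,n+1)$, so $P_n-P_{n+1/2}\sim\gamma E/(2n)$.

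For the cube, and hence in dimension one, we also find the second term.

**Theorem 2.** Let $V=[-1,1]^m$ and $1\le p<q\le\infty$. As $n\to\infty$ through the integers,
$$
\sup_{0\ne T\in\mathcal T_{nV}}\frac{\|DT\|_q}{\|T\|_p}=E\,\Bigl(n+\frac1p+o(1)\Bigr)^{\gamma}.
$$

The shift $1/p$ does not depend on $q$, $m$ or $D$. Even in the setting of (1), this identifies a shift that (1) only places in $[0,1]$.

**Theorem 3.** Let $0<p<q\le\infty$.

(a) The supremum $E$ is attained. Every extremal $f$ with $\|f\|_p=1$ has a translate satisfying $\int_{|x|>R}|f|^p\le C/R$ for all $R>0$.

(b) Let $a_n\to\infty$, and let $T_n$ be extremal for $P_{a_n}$. After translation and $L_p$-normalization, a subsequence of the functions $T_n(\cdot/a_n)$, restricted to $[-\pi a_n,\pi a_n]^m$, converges in $L_p(\mathbb R^m)$ to an extremal for $E$.

(c) If $V=[-1,1]^m$ and $p\ge1$, then every extremal with $\|f\|_p=1$ satisfies
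$$\sum_{\nu=1}^m\int_{|x_\nu|>R}|f|^p\sim\frac{2\gamma}{\pi R}\qquad(R\to\infty).$$

For $m=1$, $N=0$, $q=\infty$, finer information than (c) is contained in [BORS, BOS]. We do not claim that the rate in Theorem 1(b) is optimal, and we do not determine the second term for $p<1$ or for other bodies.

Several ingredients have earlier sources. Periodization with a Fejér factor is Levitan's construction, used in [G]. Multiplication by powers of the Fejér kernel is the method of [GM1]. Averaging over translated cutoffs is a transference argument in the spirit of de Leeuw [dL], and Proposition 8 is a quantitative version of Lions's concentration-compactness idea [L]. The tool behind Theorem 2 is Lemma 9, which serves as a substitute for fractional powers of the Fejér kernel.

## 2. Preliminaries

For vectors, $|x|$ denotes the maximum norm. We use $\hat h(\xi)=\int h(x)e^{-ix\cdot\xi}dx$. A function is *band-limited* if it is bounded and its spectrum, the support of its Fourier transform, is compact.

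We use two standard facts [NW; G, §§1–2]. First, $B_V\cap L_p$ consists of the band-limited $L_p$ functions with spectrum in $V$. Second, if $f$ is band-limited with spectrum in $\lambda V$ and $0<r\le r'\le\infty$, then
$$\|\partial^\alpha f\|_{r'}\le C_{\alpha,r,r'}\lambda^{|\alpha|+m/r-m/r'}\|f\|_r. \tag{2}$$
In particular $0<E<\infty$.

For $1\le a<\infty$ put $Q_a=[-\pi a,\pi a]^m$ and $\mathcal B_a=\{T(\cdot/a):T\in\mathcal T_{aV}\}$. Put $Q_\infty=\mathbb R^m$ and $\mathcal B_\infty=B_V\cap L_p$. We write $\|\cdot\|_{r,a}$ for the $L_r(Q_a)$ quasinorm and $\|\cdot\|_r=\|\cdot\|_{r,\infty}$. Then $P_a=\max_{\mathcal B_a\setminus\{0\}}\|Df\|_{q,a}/\|f\|_{p,a}$ for finite $a$.

If $g$ is band-limited with spectrum in $\lambda V$, scaling gives
$$\|Dg\|_q\le\lambda^\gamma E\|g\|_p. \tag{3}$$
If also $g\in L_1$, let $\Pi_ag=\sum_{k\in\mathbb Z^m}g(\cdot+2\pi ak)$. Its Fourier coefficients are $(2\pi a)^{-m}\hat g(k/a)$, so
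$$\|D\Pi_ag\|_{q,a}\le\lambda^\gamma P_{\lambda a}\|\Pi_ag\|_{p,a}. \tag{4}$$
In every use below, this series converges locally uniformly with all its derivatives.

We shall often use the following elementary fact. If $|z|\le AG$ and $|z-z'|\le A\delta G$ with $0\le\delta\le1$, then for $0<r<\infty$
$$\bigl||z|^r-|z'|^r\bigr|\le C_{A,r}\,\delta^{\min(1,r)}G^r. \tag{5}$$

For $R\ge1$ and $p<\infty$ define
$$f^*=\sum_{|\alpha|\le N}|\partial^\alpha f|,\qquad \omega_R(x)=\min\Bigl(1,\frac{1+|x|}R\Bigr),$$
$$I_R(f)=\int_{Q_a}\omega_R^2|f|^p,\qquad \tau(r)=\int_{Q_a\cap\{|x|>r\}}|f|^p .$$
Here $2\pi a$ is the period under consideration, and $a=\infty$ for functions in $L_p(\mathbb R^m)$. By Fubini's theorem,
$$\tau(R)\le I_R(f)=R^{-2}\|f\|_{p,a}^p+2R^{-2}\int_0^{R-1}(1+r)\tau(r)\,dr. \tag{6}$$

**Lemma 4.** Let $p<\infty$ and $1\le a\le\infty$. Let $f$ be band-limited with spectrum in $2V$, and $2\pi a$-periodic if $a<\infty$. Then
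$$\sup_{Q_a}\omega_R^2(f^*)^p+\int_{Q_a}\omega_R^2(f^*)^p\le CI_R(f). \tag{7}$$
If $p<q<\infty$ and $r\ge1$, then
$$\int_{Q_a}\omega_R^2(f^*)^q\le C(r/R)^2\|f\|_{p,a}^q+C\,I_r(f)^{q/p-1}I_R(f). \tag{8}$$

*Proof.* Fix a band-limited Schwartz function $\zeta$ with $\zeta(0)=1$. Apply (2), from $L_p$ to $L_\infty$, to $f(x+\cdot)\zeta$. Leibniz's rule and induction on $|\alpha|$ give
$$f^*(x)^p\le C\int_{\mathbb R^m}|f(x+y)|^p(1+|y|)^{-m-3}dy .$$
The periodic extension of $\omega_R|_{Q_a}$ satisfies $\omega_R(x)\le(1+|y|)\,\omega_R(x+y)$. The kernel $(1+|y|)^{-m-1}$ is integrable, and its periodization is bounded uniformly in $a\ge1$. This proves (7).

Since $\omega_1=1$, it follows that
$$\|f^*\|_{t,a}\le C\|f\|_{p,a}\qquad(p\le t\le\infty).$$
For (8), split the integral at $|x|=r$. Inside we have $\omega_R\le 2r/R$, and outside we have $(f^*)^p\le CI_r(f)$. ∎

### Cutoffs

Let
$$\sigma(t)=\Bigl(\frac{\sin(t/2)}{t/2}\Bigr)^2,\qquad s(x)=\prod_{\nu=1}^m\sigma(x_\nu).$$
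The spectrum of $s$ is $[-1,1]^m$, and $\sum_ks(x+2\pi k)=1$. For a cutoff $\phi$ write $\phi_R=\phi(\cdot/R)$. Call $\phi$ *$K$-flat* if, for all $|\beta|\le N$, $R\ge1$ and $x\in\mathbb R^m$,
$$|\partial^\beta(1-\phi_R)(x)|+\sum_{k\ne0}|\partial^\beta\phi_R(x+2\pi Rk)|\le C\omega_R(x)^{2K}. \tag{9}$$
Since $1/R\le\omega_R$, it suffices that for $R=1$ the left side be at most $C\min(1,|x|)^{\max(2K-|\beta|,0)}$.

By Taylor's formula, $s$ is $1$-flat. Indeed, $1-s$ vanishes to second order at $0$, the function $s$ does so at the other points of $2\pi\mathbb Z^m$, and each derivative of $s$ is $O(\prod_\nu(1+|x_\nu|)^{-2})$.

**Lemma 5.** Let $p<\infty$ and $K=\lceil 1/p\rceil$. For a sufficiently large integer $M$, the band-limited function $\phi=(1-(1-s)^K)^M$ is $K$-flat, and for all $x$
$$\sum_k\phi(x+2\pi k)^p\le1,\qquad \sum_{k:\,|x+2\pi k|\ge1}\phi(x+2\pi k)^p\le\frac12 .$$

*Proof.* The function $1-\phi$ vanishes to order $2K$ at $0$ and has bounded derivatives. Also, $\phi$ is a polynomial in $s$ divisible by $s^M$. For $M\ge N+K$ and $|\beta|\le N$ this gives
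$$\sum_{k\ne0}|\partial^\beta\phi(x+2\pi k)|\le C\sum_{k\ne0}s(x+2\pi k)^{K}\le C(1-s(x))^K .$$
So $\phi$ is $K$-flat.

Put $c_k=s(x+2\pi k)$, and note that $1-(1-c_k)^K\le Kc_k$. For fixed $\theta<1$, the terms with $c_k\le\theta$ contribute at most $K(1-(1-\theta)^K)^{Mp-1}$ to the sum. This is at most $1/2$ for large $M$.

The second inequality follows, because $\sup_{|x|\ge1}s<1$. So does the first when $t:=1-\max_kc_k\ge1/(2K)$. If $t<1/(2K)$, the sum is at most $1-t^K+(Kt)^{Mp}$, and $(Kt)^{Mp}\le t^KK^K2^{K-Mp}\le t^K$ for large $M$. ∎

**Lemma 6.** Let $\phi$ be the function of Lemma 5 and $p\le r<\infty$, or let $\phi=s$ and $1\le r<\infty$. Let $f$ be band-limited.

(i) For $1\le a\le\infty$ and $R\ge 1$,
$$\|D(f\phi_R)\|_r^r\ge\|Df\|_{r,a}^r-C\int_{Q_a}\omega_R^2(f^*)^r ,$$
provided $f\in L_r(Q_a)$.

(ii) If $f\in L_r(\mathbb R^m)$, $1\le a<\infty$ and $U=\Pi_a(f\phi_a)$, then
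$$\bigl|\|DU\|_{r,a}^r-\|Df\|_r^r\bigr|\le C\int_{\mathbb R^m}\omega_a^2(f^*)^r .$$
The same holds with $D$ replaced by the identity.

(iii) Both $D(f\phi_R)(0)$ and $D\Pi_R(f\phi_R)(0)$ differ from $Df(0)$ by at most $CR^{-2}\|f^*\|_\infty$.

*Proof.* In both cases $\phi$ is $K$-flat with $K\min(1,r)\ge1$. Put $G(x)=\sup_kf^*(x+2\pi ak)$. By (9) and Leibniz's rule,
$$(f\phi_R-f)^*\le C\omega_R^{2K}f^*,\qquad (\Pi_a(f\phi_a)-f)^*\le C\omega_a^{2K}G.$$
This gives (iii), and together with (5) it gives (i).

For (ii), apply (5) on $Q_a$. Both $\int_{Q_a}\omega_a^2G^r$ and $\int_{\mathbb R^m\setminus Q_a}(f^*)^r$ are at most $\int_{\mathbb R^m}\omega_a^2(f^*)^r$, because $\omega_a=1$ outside $Q_a$. ∎

## 3. Near-extremals are concentrated

**Lemma 7.** Let $p\le q<\infty$ and $\delta>0$. There is a Schwartz function $0\le\chi\le1$ such that, for all $1\le a\le\infty$ and all $f\in\mathcal B_a$ with $\|f\|_{p,a}=1$,
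$$\|Df\|_{q,a}^q\le E^q\sup_y\|f\chi(\cdot-y)\|_p^{q-p}+\delta .$$

*Proof.* Given $\delta'>0$, there is a nonzero band-limited Schwartz function $0\le b\le1$ with $\|b\|_q^q\ge(1-\delta')\|b\|_p^p$. To obtain it, convolve $\mathbf 1_{Q_1}$ with a nonnegative band-limited Schwartz approximate identity and use dominated convergence.

For $\rho\ge1$ let $g_y(x)=f(x)b((x-y)/\rho)$. Then
$$|Dg_y(x)-b((x-y)/\rho)Df(x)|\le C\rho^{-1}f^*(x)\,b^*((x-y)/\rho).$$
By periodicity, Fubini's theorem, (5) and Lemma 4,
$$\rho^{-m}\int_{Q_a}\|g_y\|_p^p\,dy=\|b\|_p^p,\qquad
\rho^{-m}\int_{Q_a}\|Dg_y\|_q^q\,dy\ge\|b\|_q^q\|Df\|_{q,a}^q-C_b\rho^{-\min(1,q)} .$$
By (3), $\|Dg_y\|_q^q\le(1+C_b/\rho)E^q\|g_y\|_p^q$. Integrating in $y$ gives
$$(1-\delta')\|Df\|_{q,a}^q-C_b\rho^{-\min(1,q)}\le(1+C_b/\rho)E^q\sup_y\|g_y\|_p^{q-p}.$$
Since $\|Df\|_{q,a}\le C$, it suffices to take $\delta'$ small, then $\rho$ large, and $\chi=b(\cdot/\rho)$. ∎

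**Proposition 8.** Let $p<q$, $1\le a\le\infty$ and $0\le\varepsilon\le1$. Suppose that $f\in\mathcal B_a$, $\|f\|_{p,a}=1$ and $\|Df\|_{q,a}\ge(1-\varepsilon)E$. Then some translate of $f$ satisfies
$$I_R(f)\le C(\varepsilon+1/R)\qquad\text{for all }R\ge1 ,$$
with $C$ independent of $a$, $\varepsilon$ and $f$. If $q=\infty$, one may take any translate with $|Df(0)|=\|Df\|_\infty$.

*Proof.* We may assume $\varepsilon>0$. The translation chosen below does not change when $\varepsilon$ decreases, so the case $\varepsilon=0$ follows in the limit.

*Step 1: reduction.* The number
$$S=\sup_{r\ge0}\frac{\tau(r)}{\varepsilon+(1+r)^{-1}}$$
is finite. By (6),
$$I_R(f)\le(1+2S)(\varepsilon+1/R), \tag{10}$$
so it suffices to bound $S$.

Call $R\ge1$ *admissible* if $a=\infty$ or $a/R$ is an integer. For $2\le r<\pi a$ the interval $[r/4,r]$ contains an admissible number, and $\tau(r)=0$ for $r\ge\pi a$. Hence
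$$S\le 3+6\sup_{R\text{ admissible}}\frac{\tau(R)}{\varepsilon+1/R}. \tag{11}$$

Let $R$ be admissible and let $\phi$ be as in Lemma 5. For $x\in Q_a$ we have $|x+2\pi ak|\ge|x|$. Folding the integral onto $Q_a$ and using Lemma 5, we get $\|f\phi_R\|_p^p\le1-\tau(R)/2$. By (3),
$$\|D(f\phi_R)\|_q\le(1+C/R)\,E\,(1-\tau(R)/2)^{1/p}. \tag{12}$$

*Step 2: the case $q=\infty$.* The maximum of $|Df|$ is attained; for $a=\infty$, note that $Df\to0$ at infinity by (7). Translate a maximum point to $0$. By Lemma 6(iii), the left side of (12) is at least $(1-\varepsilon)E-CR^{-2}$. Hence $\tau(R)\le C(\varepsilon+1/R)$, and (11) bounds $S$.

*Step 3: rough concentration for $q<\infty$.* Let $0<\eta<1$. We claim that there are $\varepsilon_0>0$ and $R_0\ge1$, independent of $a$ and $f$, such that $I_{R_0}(f)\le\eta$ after a translation whenever $\varepsilon\le\varepsilon_0$.

Take $\delta$ and $\varepsilon_0$ small. Since $q>p$, Lemma 7 provides a translate of $f$ with $\|f\chi\|_p^p\ge1-\eta/4$. For $r\le\pi a$ we then have
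$$1-\eta/4\le1-\tau(r)+\|f\|_\infty^p\int_{|x|>r}\chi^p .$$
Since $\|f\|_\infty\le C$, we get $\tau(r)\le\eta/2$ for some $r=r(\eta)$; this is trivially true if $r>\pi a$. Now $I_{R_0}(f)\le(1+r)^2R_0^{-2}+\tau(r)$, and the claim follows.

*Step 4: absorption.* Let $\varepsilon\le\varepsilon_0$, and translate $f$ as in Step 3. Raise (12) to the power $q$ and apply Lemma 6(i). For admissible $R$ this gives
$$\tau(R)\le C(\varepsilon+1/R)+C\int_{Q_a}\omega_R^2(f^*)^q .$$
Estimate the integral by (8) with $r=R_0$, and then use (10) and (11). We obtain
$$S\le C_1R_0^2+C_1\eta^{q/p-1}S,$$
where $C_1$ does not depend on $\eta$. Fix $\eta$ so that $C_1\eta^{q/p-1}\le1/2$. Then $S\le2C_1R_0^2$.

For $\varepsilon>\varepsilon_0$ the proposition is trivial, since $I_R(f)\le1$. ∎

## 4. Proofs of Theorem 1 and Theorem 3(a), (b)

### Compactness

Let $p<q$ and $a_n\to\infty$, where $a_n=\infty$ is allowed. Suppose that $f_n\in\mathcal B_{a_n}$, $\|f_n\|_{p,a_n}=1$ and $\|Df_n\|_{q,a_n}\to E$. Translate each $f_n$ as in Proposition 8, so that $\limsup_nI_R(f_n)\le C/R$.

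By (7) and (2), the derivatives of $f_n$ of each order are uniformly bounded. A subsequence therefore converges, locally uniformly with all derivatives, to a bounded function $f$ with spectrum in $V$.

By (7), the $L_p$ and $L_\infty$ quasinorms of $f_n^*$ on $Q_{a_n}\cap\{|x|>R\}$ have upper limit $O(R^{-1/p})$. Hence $f_n\mathbf 1_{Q_{a_n}}\to f$ in $L_p$ and $(Df_n)\mathbf 1_{Q_{a_n}}\to Df$ in $L_q$. Thus $f$ is extremal.

Taking $a_n=\infty$ shows that $E$ is attained. Proposition 8 with $\varepsilon=0$ gives the tail bound in Theorem 3(a). Theorem 3(b) follows from the same compactness argument once Theorem 1(a) is proved.

### Proof of Theorem 1(a)

Let $p<q$, and let $\phi$ be as in Lemma 5.

*Upper bound.* Suppose $P_a\ge E$, and let $f\in\mathcal B_a$ be a normalized extremal. Proposition 8 with $\varepsilon=0$ gives $I_a(f)\le C/a$ after a translation. Apply (12) with $R=a$. For $q<\infty$, Lemmas 4 and 6(i) give
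$$P_a^q-C/a\le(1+C/a)E^q.$$
For $q=\infty$, use Lemma 6(iii) instead. In both cases $P_a\le E+C/a$.

*Lower bound.* Let $f\in\mathcal B_\infty$ be a normalized extremal, translated as in Proposition 8, so that $I_a(f)\le C/a$. Put $U=\Pi_a(f\phi_a)$. Lemmas 4 and 6 give
$$\|U\|_{p,a}\le1+C/a,\qquad\|DU\|_{q,a}\ge E-C/a .$$
Choose $c$ so that $\phi$ has spectrum in $cV$. By (4), $(1+c/a)^\gamma P_{a+c}\ge E-C/a$. This gives the lower bound for parameters at least $1+c$. On the remaining bounded range it is trivial.

*The case $p=q=\infty$.* Here $\mathcal B_a\subset\mathcal B_\infty$, so $P_a\le E$. If $f\in\mathcal B_\infty$ and $\|f\|_\infty\le1$, then $\|\Pi_a(fs_a)\|_\infty\le1$. Lemma 6(iii) and (4) give $|Df(0)|\le(1+c/a)^NP_{a+c}+Ca^{-2}$, where $[-1,1]^m\subset cV$. Take the supremum over $f$. ∎

### Proof of Theorem 1(b)

Lemma 7 with $p=q$ gives $P_a\le E$.

For the lower bound, let $A$ be large and $[-1,1]^m\subset cV$. Put
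$$L=\lceil2\log_2A\rceil,\quad a=A-cL,\quad t=\min(1,p),\quad \chi=s^L,\quad b_0=\|\chi\|_{L_p(Q_1)} .$$
Since $\chi\ge1/2$ on $|x|\le1/L$ for large $L$, we have $b_0\ge L^{-m/p}/2$. For $|\beta|\le N$ we have $|\partial^\beta\chi|\le CL^Ns^{L-N}$, and $s\le1/2$ outside $Q_1$. Therefore
$$\sum_{k\ne0}\|\partial^\beta\chi\|_{L_p(Q_1+2\pi k)}^t\le C(L^N2^{-L})^t\le(b_0/a)^t .$$
By (2), also $\|\partial^\beta\chi\|_p\le CL^{|\beta|}\|\chi\|_p\le CL^{|\beta|}b_0$.

Let $f\in\mathcal B_\infty$ with $\|f\|_p=1$, and put $U(\cdot,y)=\Pi_a\bigl(f\,\chi((\cdot-y)/a)\bigr)$. Define
$$\|H\|_*^p=a^{-m}\int_{\mathbb R^m}\int_{y+Q_a}|H(x,y)|^p\,dx\,dy .$$
The functional $\|\cdot\|_*^t$ is subadditive. A function of the form $h(x+2\pi ak)\,b((x-y)/a+2\pi k)$ has $\|\cdot\|_*$ equal to $\|h\|_p\|b\|_{L_p(Q_1+2\pi k)}$. Separate the term $k=0$ in $U$ and apply Leibniz's rule. This gives
$$\|U\|_*^t\le b_0^t(1+a^{-t}),\qquad\|D_xU\|_*^t\ge b_0^t\bigl(\|Df\|_p^t-C(L/a)^t\bigr).$$

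By (4), applied for each $y$, we have $\|D_xU\|_*\le(A/a)^NP_A\|U\|_*$. Taking the supremum over $f$ yields $E^t\le P_A^t+C(L/a)^t$. Since $P_A\le E$, this gives $E-P_A\le C(A^{-1}\log A)^t$. ∎

## 5. Trading amplitude for bandwidth

From now on $V=[-1,1]^m$ and $1\le p<q\le\infty$. Put $[h]=\|h\|_q^q$ if $q<\infty$, and $[h]=|h(0)|$ if $q=\infty$.

Consider a family $(f_a)$ of band-limited functions in $L_p(\mathbb R^m)$ with spectra in $2V$, indexed by an unbounded set of large numbers $a$. Call it *concentrated* if
$$\int_{\mathbb R^m}\omega_R^2|f_a|^p\le C/R\qquad(R\ge1),$$
with $C$ independent of $a$. For such a family and $q<\infty$, inequality (8) with $R=a$ and $r=a^{1/4}$ gives
$$\int_{\mathbb R^m}\omega_a^2(f_a^*)^q=o(1/a). \tag{13}$$

For a real even function $u\in C_c^\infty(\mathbb R\setminus\{0\})$ define
$$\kappa=\kappa(u)=\frac1\pi\int_{\mathbb R}\frac{u(t)}{t^2}\,dt,\qquad W_a(x)=\exp\sum_{\nu=1}^mu(x_\nu/a).$$

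**Lemma 9.** Let $(f_a)$ be concentrated, with spectra in $\lambda_aV$, where $\lambda_a\to1$. Fix $u$ as above and $\varepsilon>0$. There is a concentrated family $(g_a)$ such that, for large $a$:

(i) $g_a$ has spectrum in $(\lambda_a-\kappa/a)V$;

(ii) $[Dg_a]=[Df_a]+o(1/a)$;

(iii) $\|g_a\|_p^p\le\|W_af_a\|_p^p+\varepsilon/a$ and $\|g_a/W_a\|_p^p\le\|f_a\|_p^p+\varepsilon/a$.

The idea is to multiply the frequencies near the two ends of the spectrum by two conjugate outer functions of modulus $e^u$. Interpolating their phases across the spectrum produces approximately a slowly varying translation, which hardly affects the $L_p$ norm.

*Proof.* Write $f=f_a$. Fix a large integer $J$ and let $a\to\infty$. In this proof, constants $C$ may depend on $u$ and on the family, but not on $J$ or $a$. Dependence on $J$ is shown by a subscript.

*Step 1: the multipliers.* Let
$$v(t)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{u(y)}{y-t}\,dy,\qquad\vartheta(t)=v(t)-\kappa t .$$
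The function $v$ is smooth and odd, it is bounded together with each of its derivatives, and $v'(0)=\kappa$. Hence
$$|\vartheta(t)|\le C\min(|t|,|t|^3),\qquad|\vartheta'(t)|\le C\min(1,t^2). \tag{14}$$

The function $u+iv$ is the boundary value of $\frac1{\pi i}\int\frac{u(y)}{z-y}dy$, which is bounded and analytic for $\operatorname{Im}z<0$. So $e^{u+iv}$ has spectrum in $(-\infty,0]$.

For integers $|l|\le J$ put $w_l=\exp(u+il\vartheta/J)$. Then $w_J$ has spectrum in $(-\infty,-\kappa]$, and $w_{-J}=\overline{w_J}$ has spectrum in $[\kappa,\infty)$. Each $w_l$ is bounded together with each of its derivatives, and $w_l(0)=1$, $w_l'(0)=0$.

Choose a Schwartz function $\rho$ on $\mathbb R$ such that $\hat\rho=1$ near $0$ and $\operatorname{supp}\hat\rho\subset[-\frac1{6J},\frac1{6J}]$. Put $\tilde w_l=w_l(\cdot/a)*\rho$. Since $\int\rho=1$ and $\int t\rho(t)\,dt=0$, Taylor's formula gives
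$$\bigl\|(\tilde w_l-w_l(\cdot/a))^{(k)}\bigr\|_\infty=O_J(a^{-2})\qquad(0\le k\le N). \tag{15}$$

*Step 2: definition of $g_a$, and proof of (i) and (ii).* Fix $\psi\in C_c^\infty((-\frac23,\frac23)^m)$, independent of $J$, with $\sum_{j\in\mathbb Z^m}\psi(\xi-j)=1$. Define $f^j$ by $\widehat{f^j}(\xi)=\psi(J\xi-j)\hat f(\xi)$. For large $a$ we have $f^j=0$ unless $|j|\le J$. Set
$$g(x)=g_a(x)=\sum_{|j|\le J}f^j(x)\prod_{\nu=1}^m\tilde w_{j_\nu}(x_\nu).$$

Consider the spectrum of the $j$-th term in the coordinate $\xi_\nu$, for large $a$.

- If $|j_\nu|<J$, then $|\xi_\nu|\le1-\frac1{3J}+\frac1{6J}\le\lambda_a-\kappa/a$.
- If $j_\nu=J$, then $\xi_\nu\in[1-\frac2{3J},\lambda_a]+[-\frac1{6J},-\frac\kappa a]\subset[0,\lambda_a-\frac\kappa a]$.
- The case $j_\nu=-J$ is symmetric.

This proves (i).

Each $f^j$ is the convolution of $f$ with a Schwartz function independent of $a$. Since $\omega_R(x+y)\le(1+|y|)\omega_R(x)$, Minkowski's inequality shows that each family $(f^j)$ is concentrated. Hence so is $(g_a)$.

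The conditions $w_l(0)=1$, $w_l'(0)=0$ and (15) show that $\prod_\nu\tilde w_{j_\nu}(x_\nu)-1$ and its derivatives of order at most $N$ are $O_J(\omega_a^2)$. Since $f=\sum_jf^j$,
$$|Dg-Df|\le C_J\,\omega_a^2\sum_j(f^j)^* .$$
For $q<\infty$, (ii) follows from (5) and (13). For $q=\infty$ it follows from $\omega_a(0)=1/a$.

*Step 3: reduction of (iii).* Put $\theta(x)=(\vartheta(x_\nu/a))_{\nu=1}^m$ and
$$h(x)=\sum_jf^j(x)e^{ij\cdot\theta(x)/J}.$$
By (15), $\|g-W_ah\|_p=O_J(a^{-2})$. Also, $W_a$ is bounded above and below by positive constants. It therefore suffices to prove, for $\Phi=1$ and for $\Phi=W_a^p$, that
$$\int\Phi|h|^p\le\int\Phi|f|^p+\frac{C}{\sqrt J\,a}+O_J(a^{-2}). \tag{16}$$
Then (iii) follows by taking $J$ large.

For fixed $t\in\mathbb R^m$, Poisson summation gives
$$\sum_j\psi(J\xi-j)e^{ij\cdot t/J}=\sum_k\hat\psi(2\pi k+t/J)\,e^{i\xi\cdot(t+2\pi Jk)} .$$
Taking $t=0$ shows that $\hat\psi(2\pi k)=\delta_{k0}$. Apply both sides as Fourier multipliers to $f$, evaluate at $x$, and then set $t=\theta(x)$. With $\Psi(x)=x+\theta(x)$ we obtain
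$$h(x)=\sum_k\hat\psi(2\pi k+\theta(x)/J)\,f(\Psi(x)+2\pi Jk). \tag{17}$$

By (14), for large $a$ the map $\Psi$ is a diffeomorphism fixing $0$, and both $\Psi$ and $\Psi^{-1}$ are $2$-Lipschitz. Its Jacobian is $1+O(\omega_a^2/a)$, and $\omega_a(x)\le2\omega_a(\Psi(x))$. We split the integral in (16) at $|x|=R:=\sqrt J\,a$.

*Step 4: the region $|x|\le R$.* Here (14) gives $|\theta(x)|\le C\sqrt J\,\omega_a(x)^2$. Put
$$G(y)=\sum_k(1+|k|)^{-m-3}|f(y+2\pi Jk)| .$$
By (17) and the mean value theorem for $\hat\psi$,
$$|h-f\circ\Psi|\le CJ^{-1/2}\omega_a^2\;G\circ\Psi .$$
Since $p\ge1$, (5) gives
$$|h|^p\le|f\circ\Psi|^p+CJ^{-1/2}\omega_a^2\,(G\circ\Psi)^p .$$

Hölder's inequality and the bound $\omega_a(y-2\pi Jk)\le\omega_a(y)+2\pi J|k|/a$ give
$$\int\omega_a^2G^p\le C/a+CJ^2/a^2 .$$
Moreover, in this region $|\Phi(x)-\Phi(\Psi(x))|\le C|\theta(x)|/a\le C\sqrt J\,\omega_a(x)^2/a$.

Now substitute $y=\Psi(x)$. The errors from the Jacobian and from $\Phi$ are at most $C_Ja^{-1}\int\omega_a^2|f|^p=O_J(a^{-2})$. Therefore
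$$\int_{|x|\le R}\Phi|h|^p\le\int\Phi|f|^p+\frac C{\sqrt J\,a}+O_J(a^{-2}).$$

*Step 5: the region $|x|>R$.* The sums $\sum_k|\hat\psi(2\pi k+t)|$ are bounded uniformly in $t$. Apply Hölder's inequality to (17), and substitute $y=\Psi(x)+2\pi Jk$ in the $k$-th term. With $x^{(k)}=\Psi^{-1}(y-2\pi Jk)$ this gives
$$\int_{|x|>R}|h|^p\le C\int|f(y)|^p\sum_k\omega_R(x^{(k)})^2\,\Bigl|\hat\psi\Bigl(\frac{y-x^{(k)}}J\Bigr)\Bigr|\,dy .$$

For fixed $y$ the points $x^{(k)}$ are $\pi J$-separated, and $\omega_R(x^{(k)})\le\omega_R(y)+|y-x^{(k)}|/R$. Since $\hat\psi$ is a Schwartz function, the inner sum is at most $C(\omega_R(y)^2+J^2/R^2)$. Hence
$$\int_{|x|>R}|h|^p\le\frac CR+\frac{CJ^2}{R^2}=\frac C{\sqrt J\,a}+O_J(a^{-2}).$$
Together with Step 4, this proves (16). ∎

## 6. Proofs of Theorem 2 and Theorem 3(c)

The function $e^{iz}\sigma(z)=((e^{iz}-1)/(iz))^2$ is outer in the upper half-plane. The Poisson formula at $z=iy$ gives
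$$\frac y\pi\int_{\mathbb R}\frac{\log\sigma(t)}{t^2+y^2}\,dt=2\log\frac{1-e^{-y}}y .$$
Divide by $y$ and let $y\downarrow0$. By monotone convergence,
$$\frac1\pi\int_{\mathbb R}\frac{\log(1/\sigma(t))}{t^2}\,dt=1 .$$

Consequently, for $0\le\mu\le1$ there are even functions $u\in C_c^\infty(\mathbb R\setminus\{0\})$ with $0\le u\le\mu\log(1/\sigma)$ and with $\kappa(u)$ arbitrarily close to $\mu$. For such $u$,
$$W_a\,s_a\le s_a^{1-\mu}, \tag{18}$$
where the right side is read as $1$ when $\mu=1$.

Since $\gamma>0$, Theorem 2 is equivalent to $n(P_n/E-1)\to\gamma/p$.

### Lower bound in Theorem 2

Choose $u$ with $\mu=1/p$, and put $a=n+\kappa$. Let $f$ be a normalized extremal for $E$, translated as in Proposition 8. Apply Lemma 9 to the constant family $f_a=f$, with $\lambda_a=1$, and put $U=\Pi_a(g_as_a)$.

The integrable function $g_as_a$ has spectrum in $\frac{n+1}aV$. Its Fourier transform is continuous, so it vanishes on the boundary of this cube. Hence $U(a\,\cdot)\in\mathcal T_{nV}$.

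By (18), Hölder's inequality and the identity $\sum_ks_a(x+2\pi ak)=1$,
$$|U(x)|^p\le\sum_k|(g_a/W_a)(x+2\pi ak)|^p .$$
Thus $\|U\|_{p,a}^p\le1+\varepsilon/a$. By Lemma 9(ii), Lemma 6(ii)–(iii) and (13), we have $\|DU\|_{q,a}\ge E-o(1/a)$. Therefore
$$n^\gamma P_n\ge(n+\kappa)^\gamma\,(E-o(1/n))\,(1+\varepsilon/a)^{-1/p}.$$
It follows that $\liminf n(P_n/E-1)\ge\gamma\kappa-\varepsilon/p$. Let $\varepsilon\to0$ and $\kappa\to1/p$.

### Upper bound in Theorem 2

Choose $u$ with $\mu=1-1/p$, and put $a=n$. Let $U_n\in\mathcal B_n$ be extremal, with $\|U_n\|_{p,n}=1$. By Theorem 1(a) and Proposition 8, after a translation,
$$I_R(U_n)\le C/R\qquad(1\le R\le\pi n). \tag{19}$$
Put $f_n=U_ns_n$. Its spectrum lies in $(1+1/n)V$, and $\|f_n\|_p\le1$ because $s^p\le s$.

We check that $(f_n)$ is concentrated. For $1\le R\le\pi n$,
$$\int_{|x|>R}|f_n|^p\le I_R(U_n)+\int_{Q_n}|U_n|^p(1-s_n)\le I_R(U_n)+CI_n(U_n)\le C/R .$$
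For $R>\pi n$ and $x\in Q_n$,
$$\sum_{k:\,|x+2\pi nk|>R}s_n(x+2\pi nk)\le\sum_{\nu=1}^m\ \sum_{l:\,|x_\nu+2\pi nl|>R}\frac{x_\nu^2}{(x_\nu+2\pi nl)^2}\le\frac{Cn}R\,\omega_n(x)^2 .$$
So in this range too, $\int_{|x|>R}|f_n|^p\le C(n/R)I_n(U_n)\le C/R$. By (6), the family is concentrated.

If $q<\infty$, then (19) and (8) with $r=n^{1/4}$ give $\int_{Q_n}\omega_n^2(U_n^*)^q=o(1/n)$. Lemma 6(i) then gives $[Df_n]\ge P_n^q-o(1/n)$. If $q=\infty$, Lemma 6(iii) gives $[Df_n]\ge P_n-O(n^{-2})$.

Apply Lemma 9 with $\lambda_n=1+1/n$. The resulting functions satisfy $\|Dg_n\|_q\ge P_n-o(1/n)$. By (18),
$$\|g_n\|_p^p\le\int_{\mathbb R^m}|U_n|^ps_n+\frac\varepsilon n=1+\frac\varepsilon n .$$
Now (3) yields
$$P_n-o(1/n)\le E\Bigl(1+\frac{1-\kappa}n\Bigr)^\gamma\Bigl(1+\frac\varepsilon n\Bigr)^{1/p}.$$
Hence $\limsup n(P_n/E-1)\le\gamma(1-\kappa)+\varepsilon/p$. Let $\varepsilon\to0$ and $\kappa\to1-1/p$. This proves Theorem 2. ∎

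### Proof of Theorem 3(c)

The assertion is invariant under translations, so we translate $f$ as in Proposition 8. Fix a real even $u\in C_c^\infty(\mathbb R\setminus\{0\})$ and a real $t$ with $|t|\le1$. Apply Lemma 9 to $f_a=f$ and the function $tu$, and then apply (3). For every $\varepsilon>0$ this gives
$$E-o(1/a)\le E\,(1-t\kappa/a)^\gamma\bigl(\|W_a^tf\|_p^p+\varepsilon/a\bigr)^{1/p}.$$
Hence
$$\liminf_{a\to\infty}a\bigl(\|W_a^tf\|_p^p-1\bigr)\ge p\gamma t\kappa .$$

Since $u$ vanishes near $0$, Theorem 3(a) shows that, uniformly in $a$,
$$a\bigl(\|W_a^tf\|_p^p-1\bigr)=pt\,a\sum_\nu\int u(x_\nu/a)|f(x)|^p\,dx+O(t^2).$$
Divide by $t$, and let $t\to0$ from each side. We obtain
$$a\sum_\nu\int u(x_\nu/a)|f(x)|^p\,dx\longrightarrow\gamma\kappa=\frac{2\gamma}\pi\int_0^\infty\frac{u(y)}{y^2}\,dy .$$

Thus the measures $\mu_a(A)=a\sum_\nu\int_{|x_\nu|/a\in A}|f|^p$ on $(0,\infty)$ converge vaguely to $\frac{2\gamma}\pi y^{-2}dy$. Theorem 3(a) gives $\mu_a((T,\infty))\le C/T$, so no mass escapes to infinity. Therefore $\mu_a((1,\infty))\to2\gamma/\pi$, which is the assertion. ∎
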